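\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The supercritical Brezis--Nirenberg system]{Bounded solutions for the supercritical Brezis--Nirenberg system in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $-\Delta U=\lambda U+|U|^{p-1}U$, where $U$ takes values in $\R^m$, on a bounded domain of dimension $N\geq3$. For every $p>1$, however far above the Sobolev exponent, we prove that a nontrivial bounded solution exists for all large $\lambda$, provided that $m$ exceeds a constant depending only on $N$ and $p$. Nothing is assumed about the symmetry, topology, regularity or spectrum of the domain. We also bound the number of solutions from below, and we show that every mass up to a multiple of $m^{4/(N(p-1))}$ is attained. The scalar problem remains open.

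\smallskip
\noindent\textbf{Keywords.} Supercritical exponent, Brezis--Nirenberg problem, Manakov system, normalized solutions, eigenvalue optimization.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{BN}
\left\{
\begin{aligned}
-\Delta U&=\lambda U+|U|^{p-1}U &\quad&\text{in }\Omega,\\
U&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^N$, $N\geq3$, is bounded, open and connected, $p>1$, and $|U|$ is the Euclidean norm of $U=(u_1,\dots,u_m)$. By a solution we always mean a weak solution in $H^1_0(\Omega;\R^m)\cap L^\infty$. Such a solution is classical in $\Omega$, and up to the boundary if $\Omega$ is smooth. We prove that, when $m\geq K(N,p)$, problem \eqref{BN} has nontrivial solutions for every large $\lambda$. The case of interest is $p>2^*-1=\frac{N+2}{N-2}$, in which the energy
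$$
\mathcal E(U)=\frac12\int_\Omega|\nabla U|^2-\frac1{p+1}\int_\Omega|U|^{p+1}
$$
is not finite on all of $H_0^1$.

Solutions of \eqref{BN} give standing waves $\Psi=e^{-i\lambda t}U$ of the focusing Schr\"odinger system $i\partial_t\Psi+\Delta\Psi+|\Psi|^{p-1}\Psi=0$. For $p=3$ this is the multicomponent form of the Manakov system \cite{Ma}, which is used in nonlinear optics and for mixtures of condensates. For $m=1$, \eqref{BN} is the problem of Brezis and Nirenberg \cite{BN}. A scalar solution yields a solution for every $m$, so we first recall what is known for one equation.

If $p<2^*-1$, there are infinitely many solutions for each $\lambda$, see \cite{Ra}. If $p=2^*-1$, the answer depends on the dimension. For $N\geq4$ there is a nontrivial solution whenever $\lambda>0$ is not an eigenvalue \cite{BN,CFP}, and for $N\geq7$ there are infinitely many for each $\lambda>0$ \cite{DS}. The three-dimensional ball is treated in \cite{SWY}. The following classical criterion holds in all dimensions.

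\begin{thm}[\cite{CFS}]\label{thm:CFS}
Let $m=1$ and $p=2^*-1$, let $\Omega$ be smooth, and let $S_N$ be the best Sobolev constant. If the Dirichlet Laplacian has an eigenvalue in $(\lambda,\lambda+S_N|\Omega|^{-2/N})$, then \eqref{BN} has a nontrivial solution.
\end{thm}

For $p>2^*-1$ there is an obstruction. If $\Omega$ is smooth and star-shaped, the Pohozaev identity \cite{Po}, which has the same form for every $m$, shows that a nontrivial solution can exist only if
\begin{equation}\label{poh}
\lambda\geq\frac{(N-2)p-(N+2)}{N(p-1)}\,\lambda_1(\Omega).
\end{equation}
Most existence results in this range rely on a special structure. In a ball, the branch of positive solutions and its singular limit are described in \cite{BuN,GW,MP}. Exponents close to $2^*-1$ can be reached by perturbation \cite{GJP}. Symmetries that lower the effective dimension are used in \cite{CPS} for equations and in \cite{CC} for weakly coupled systems.

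For a general domain and a general exponent, one can truncate the nonlinearity and bifurcate from an eigenvalue \cite[Chapter 11]{Ra}. Like Theorem \ref{thm:CFS}, this requires $\lambda$ to be close to the spectrum, and to reach all large $\lambda$ in this way one would need fine bounds on the gaps between eigenvalues. It is therefore natural to ask whether the obstruction \eqref{poh} always disappears for large $\lambda$: \emph{is the supercritical problem \eqref{BN} solvable in every bounded domain for every large $\lambda$?} As far as we know, the answer was not known for any value of $m$. Our main result is that it is affirmative for all but finitely many $m$.

\begin{thm}\label{thm:main}
Let $N\geq3$ and $p>1$. There is a constant $K=K(N,p)$ with the following property. Let $L\geq1$ be an integer and let $\Omega\subset\R^N$ be a bounded domain that contains a ball of radius $\varrho$. If
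$$
m\geq KL\qquad\text{and}\qquad\lambda\geq(KL)^{2/N}\varrho^{-2},
$$
then \eqref{BN} has at least $L$ nontrivial solutions with pairwise distinct $L^{p+1}$ norms. They satisfy $|U|^{p-1}\leq\lambda$ in $\Omega$.
\end{thm}

The number of components needed for existence depends neither on $\lambda$ nor on $\Omega$. By \eqref{poh}, applied to a ball, the order $\varrho^{-2}$ of the threshold for $\lambda$ is optimal when $p>2^*-1$. Since their norms differ, the solutions are not related by rotations of $\R^m$ or by isometries of $\Omega$. Each of them can be rotated so that its Gram matrix has constant diagonal, and then all its components are nontrivial. Taking $\lambda=\omega^2$ with $\omega$ a large multiple of $2\pi/T$, we also obtain, for every $T>0$, bounded $T$-periodic solutions $\Psi=e^{i\omega t}U$ of the wave system $\partial_t^2\Psi-\Delta\Psi=|\Psi|^{p-1}\Psi$ in $\Omega$.

We turn to normalized solutions. Here $\lambda$ is an unknown and the mass
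\begin{equation}\label{mass}
\int_\Omega|U|^2=\mu
\end{equation}
is prescribed. On bounded domains this problem was studied in \cite{PV} for equations and in \cite{NTV} for systems. Large masses are obtained from large spectral gaps in \cite{GaW}. The problem of reaching every mass in a general domain for $p<2^*-1$ was left open in \cite{So} and is addressed in the recent preprint \cite{X}. Soave \cite{So} also asked whether every mass is attained when $p\geq2^*-1$. For radial solutions the answer is negative.

\begin{thm}[\cite{So,WY}]
Let $m=1$ and let $\Omega$ be the unit ball.
\begin{itemize}
\item[(i)] If $p<2^*-1$, then every $\mu>0$ is the mass of infinitely many radial solutions.
\item[(ii)] If $p\geq2^*-1$, then the masses of the radial solutions form a bounded set.
\end{itemize}
\end{thm}

Our second result shows that systems attain every mass, for all exponents and in all domains.

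\begin{thm}\label{thm:mass}
Let $N\geq3$, $p>1$, and let $\Omega\subset\R^N$ be a bounded domain. There are $m_0=m_0(N,p)$ and constants $c,C>0$, depending on $N$, $p$ and $\Omega$, such that the following holds. If
$$
m\geq m_0\qquad\text{and}\qquad0<\mu\leq c\,m^{\frac4{N(p-1)}},
$$
then \eqref{BN}, \eqref{mass} has at least $m/m_0$ solutions $(\lambda,U)$ with pairwise distinct energies. They satisfy
$$
c\,m^{2/N}\leq\lambda\leq C\,m^{2/N},\qquad\|U\|_\infty^{p+1}\leq C\mu\lambda.
$$
In particular, the problem with values in $\ell^2$ has infinitely many solutions of every mass.
\end{thm}

The constants $K$ and $m_0$ produced by the proofs are large, and in Theorem \ref{thm:mass} the number of components has to grow with the mass. We do not settle either question for $m=1$.

Let us close the introduction with an outline of the argument. We minimize, over potentials $V\geq0$, a function of the $k$-th eigenvalue of $-\Delta-V$ plus a convex cost. Let $e_k$ be the minimal value. A minimizer is a function of a sum of squares of eigenfunctions that share one eigenvalue. This is the reason why several components are needed. The eigenfunctions solve a truncated version of \eqref{BN}, and the difficulty is to show that the truncation is inactive.

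The key estimate is obtained by erasing $V$ on a small cube near its maximum. This saves a definite amount of cost and, after a slight compensation nearby, loses at most $S=S(N,p)$ eigenvalues. Hence an active truncation forces $e_k-e_{k-S}$ to be of order one. On the other hand, a shallow potential on a ball that is many wavelengths wide moves many eigenvalues at a very small cost for each. Most increments are therefore small, and the corresponding minimizers solve \eqref{BN}.

Several ingredients have a history. The duality between optimal potentials and nonlinear Schr\"odinger equations goes back to Keller \cite{Ke}, see \cite{AH,FGL} for versions involving higher eigenvalues. Sums of squares of eigenfunctions are the usual optimality condition at a multiple eigenvalue \cite{EM,Na}, and they lead to harmonic maps into spheres of large dimension in \cite{KS}. The comparison of consecutive levels with the energy of a bubble is familiar in critical problems \cite{AH,BC}. In our setting there is no quantized bubble, and Proposition \ref{prop:key} takes its place. Its proof uses the dimension count by Caccioppoli and Poincar\'e inequalities found in \cite{BH,CM}.

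\section{Proof of Theorem \ref{thm:main}}

The theorem will follow from two facts about the levels $e_k$. Their increments control the minimizers in $L^\infty$ (Proposition \ref{prop:key}), and they are small on average (a consequence of Lemma \ref{lem:shift}). We begin with some notation.

For $\Lambda>0$, the function
\begin{equation}\label{scale}
U(x)=\Lambda^{\frac1{p-1}}\tilde U(\sqrt\Lambda\,x)
\end{equation}
solves \eqref{BN} if and only if $\tilde U$ solves the same problem in $\sqrt\Lambda\,\Omega$ with parameter $\lambda/\Lambda$. We will work in the dilated domain, so it is important that no constant in this section depends on $\Omega$. Functions on $\Omega$ are extended by zero to $\R^N$.

Set
$$
q=\frac{p+1}{p-1},\qquad\sigma=\max\{q,N\},\qquad g(t)=\max\{t^{q-1},t^{\sigma-1}\},\qquad G(t)=\int_0^tg\quad(t\geq0).
$$
Then $q-1=\frac2{p-1}>0$, the function $G$ is strictly convex, $G(t)\geq t^\sigma/\sigma$ for all $t$, and $G(t)=t^q/q$ for $t\leq1$. For $0\leq\tau\leq1$ and $t\geq0$ we have
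\begin{equation}\label{hom}
\tau^{\sigma-1}g(t)\leq g(\tau t)\leq\tau^{q-1}g(t),\qquad G(\tau t)\geq\tau^\sigma G(t),\qquad tg(t)\leq\sigma G(t),
\end{equation}
where the last two inequalities follow from the first by integration.

Let $\mathcal V=\{V\in L^\sigma(\Omega):V\geq0\}$. For $V\in\mathcal V$ and $\phi,\psi\in H^1_0(\Omega)$ put
$$
\fa_V(\phi,\psi)=\int_\Omega\big(\nabla\phi\cdot\nabla\psi-V\phi\psi\big),\qquad\fa_V(\phi)=\fa_V(\phi,\phi).
$$
Since $\sigma>N/2$, the embedding $H_0^1(\Omega)\subset L^{2\sigma'}(\Omega)$ is compact, where $\sigma'=\sigma/(\sigma-1)$. Thus $-\Delta-V$ has discrete spectrum, with eigenvalues
\begin{equation}\label{minmax}
\lambda_k(V)=\min_{\substack{E\subset H_0^1(\Omega)\\ \dim E=k}}\ \max_{\substack{\phi\in E\\ \|\phi\|_2=1}}\fa_V(\phi)\leq\lambda_k(0).
\end{equation}
Given two parameters $\Theta>0$ and $\nu\geq0$, define
\begin{equation}\label{defF}
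F_k(V)=\Theta\,\big(\lambda_k(V)-\nu\big)_++\int_\Omega G(V),\qquad e_k=\inf_{\mathcal V}F_k.
\end{equation}
The sequence $(e_k)$ is nonnegative and nondecreasing.

\begin{lem}\label{lem:EL}
The infimum $e_k$ is attained. Let $V$ be a minimizer, and let $d$ be the number of indices $i\leq k$ with $\lambda_i(V)=\lambda_k(V)$. Then there is $U\in H_0^1(\Omega;\R^d)$ such that
\begin{equation}\label{EL}
-\Delta U=\big(\lambda_k(V)+V\big)U,\qquad g(V)=|U|^2,
\end{equation}
and
\begin{equation}\label{alt}
\int_\Omega|U|^2=\Theta\quad\text{if }\lambda_k(V)>\nu,\qquad\qquad U=0\quad\text{if }\lambda_k(V)<\nu.
\end{equation}
In particular, if $\lambda_k(0)>\nu$, then neither $V$ nor $U$ vanishes identically.
\end{lem}

\begin{proof}
A minimizing sequence $(V_n)$ is bounded in $L^\sigma$, so we may assume that it converges weakly to some $V\in\mathcal V$. The set $\{\phi^2:\phi\in H_0^1(\Omega),\ \|\nabla\phi\|_2\leq1\}$ is relatively compact in $L^{\sigma'}$. Hence
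$$
|\fa_{V_n}(\phi)-\fa_V(\phi)|\leq\varepsilon_n\|\nabla\phi\|_2^2\leq\varepsilon_n\big(2\fa_V(\phi)+C_V\|\phi\|_2^2\big),\qquad\varepsilon_n\to0,
$$
and \eqref{minmax} gives $\lambda_k(V_n)\to\lambda_k(V)$. The second term of $F_k$ is weakly lower semicontinuous by convexity, so $V$ is a minimizer.

Now let $V$ be any minimizer, and let $\phi_1,\dots,\phi_k$ be orthonormal eigenfunctions for $\lambda_1(V),\dots,\lambda_k(V)$. For $W\in\mathcal V$ let $A(W)$ be the matrix with entries $\fa_W(\phi_i,\phi_j)$. Let $\mathcal D$ be the compact convex set of positive semidefinite symmetric $k\times k$ matrices with trace at most $\Theta$, and define
$$
\mathcal L(W,\Gamma)=\tr\big(\Gamma(A(W)-\nu I)\big)+\int_\Omega G(W),\qquad(W,\Gamma)\in\mathcal V\times\mathcal D.
$$
By \eqref{minmax}, the largest eigenvalue of $A(W)$ is at least $\lambda_k(W)$. Therefore
$$
\max_{\Gamma\in\mathcal D}\mathcal L(W,\Gamma)\geq F_k(W)\geq e_k,
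$$
with equality throughout for $W=V$. The function $\mathcal L$ is continuous, convex in $W$ and affine in $\Gamma$, both sets are convex, and $\mathcal D$ is compact. Under these hypotheses the minimax theorem \cite{Si} gives $\max_\Gamma\inf_W\mathcal L=\inf_W\max_\Gamma\mathcal L=e_k$. So there is $\Gamma\in\mathcal D$ such that
\begin{equation}\label{saddle}
\mathcal L(W,\Gamma)\geq e_k=\mathcal L(V,\Gamma)\qquad\text{for all }W\in\mathcal V.
\end{equation}

The equality in \eqref{saddle} says that both inequalities in
$$
\sum_{i=1}^k\Gamma_{ii}\big(\lambda_i(V)-\nu\big)\leq(\tr\Gamma)\big(\lambda_k(V)-\nu\big)\leq\Theta\big(\lambda_k(V)-\nu\big)_+
$$
are equalities. By the first one, $\Gamma_{ii}=0$ for $i\leq k-d$. Since $\Gamma\geq0$, it vanishes outside its lower right $d\times d$ block $\Gamma_0$. Put $U=\Gamma_0^{1/2}(\phi_{k-d+1},\dots,\phi_k)^T$. Then $U$ solves the differential equation in \eqref{EL}, and
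$$
|U|^2=\sum_{i,j}\Gamma_{ij}\phi_i\phi_j,\qquad\int_\Omega|U|^2=\tr\Gamma.
$$
The second equality now gives \eqref{alt}.

By the inequality in \eqref{saddle}, $V$ minimizes $\int_\Omega(G(W)-W|U|^2)$ over $\mathcal V$. At each point the integrand has the unique minimizer $g^{-1}(|U|^2)$. This function belongs to $\mathcal V$, because it is at most $|U|^{2/(\sigma-1)}$ and $U\in L^{2\sigma'}$. Hence $g(V)=|U|^2$. Finally, $V=0$ is equivalent to $U=0$, and by \eqref{alt} this can happen only if $\lambda_k(0)\leq\nu$.
\end{proof}

If $V\leq1$, then the second identity in \eqref{EL} reads $V=|U|^{p-1}$, and $U$ solves \eqref{BN} with $\lambda=\lambda_k(V)$. We therefore need to bound $V$. The next lemma shows that its maximum is felt by the cost, with a constant that does not depend on the number of components.

\begin{lem}\label{lem:cube}
There is $c_1=c_1(N,p)>0$ with the following property. If $\lambda_k(0)\leq2$ and $V$ minimizes $F_k$, then $M=\|V\|_\infty$ is finite, and there is a cube $Q$ of side $r=(2+M)^{-1/2}$ such that
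\begin{equation}\label{gain}
\int_QG(V)\geq c_1r^NG(M).
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a component of the map $U$ from Lemma \ref{lem:EL}, and let $0\leq\varphi\in C_c^\infty(\R^N)$. Test the equation for $u$ with $\varphi\min\{u^\pm/\varepsilon,1\}\in H_0^1(\Omega)$ and let $\varepsilon\to0$. Since $\lambda_k(V)\leq2$, we obtain
$$
-\Delta|u|\leq(2+V)|u|\qquad\text{weakly in }\R^N.
$$
We use the local boundedness theorem \cite[Theorem 4.1]{HL}: if $0\leq w\in H^1(B_1)$ and $-\Delta w\leq bw$ with $b\in L^\sigma(B_1)$, $\sigma>N/2$, then $\sup_{B_{1/2}}w\leq C\|w\|_{L^2(B_1)}$, where $C$ depends on $N$, $\sigma$ and a bound for $\|b\|_\sigma$. It shows that $U$ is bounded. By \eqref{EL}, $V$ is bounded as well, $U$ is continuous in $\Omega$, and $\|U\|_\infty^2=g(M)$. We may assume that $M>0$.

Since $2+V\leq r^{-2}$, we can apply the same theorem again, rescaled to balls of radius $r/2$. Squaring and summing over the components, we find $C_0=C_0(N,p)\geq1$ such that
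$$
|U(x)|^2\leq C_0r^{-N}\int_{Q_x}|U|^2\qquad\text{for all }x\in\Omega,
$$
where $Q_x$ is the cube of side $r$ centred at $x$. Choose $x$ with $|U(x)|^2\geq g(M)/2$, and put $Q=Q_x$ and $a=1/(4C_0)$. The set $Z=\{y\in Q:|U(y)|^2\geq ag(M)\}$ satisfies
$$
2ag(M)r^N\leq\int_Q|U|^2\leq g(M)|Z|+ag(M)r^N,
$$
so $|Z|\geq ar^N$. On $Z$ we have $g(V)\geq ag(M)\geq g(a^{1/(q-1)}M)$ by \eqref{hom}. Thus $V\geq a^{1/(q-1)}M$ and $G(V)\geq a^{\sigma/(q-1)}G(M)$ on $Z$, which proves \eqref{gain}.
\end{proof}

Erasing a potential on a cube is a perturbation of infinite rank. However, if the potential is raised slightly on a larger cube, then only a bounded number of eigenvalues is lost.

\begin{lem}\label{lem:erase}
Let $0\leq V\leq M$, $\lambda_k(V)\leq2$ and $r=(2+M)^{-1/2}$. Let $Q\subset Q'$ be concentric open cubes with parallel faces and sides $r$ and $3r$. For an integer $n\geq1$ with $n^N<k$, set
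\begin{equation}\label{Vprime}
V'=V\one_{\Omega\setminus Q}+n^{-2}M\one_{\Omega\cap Q'}.
\end{equation}
Then $\lambda_{k-n^N}(V')\leq\lambda_k(V)$.
\end{lem}

\begin{proof}
Write $t=\lambda_k(V)$ and $\fb(\phi,\psi)=\fa_V(\phi,\psi)-t\int_\Omega\phi\psi$. Let $E$ be the span of the first $k$ eigenfunctions of $-\Delta-V$, so that $\fb(\phi)\leq0$ on $E$. Let $Y=H_0^1(\Omega\cap Q')$. Since $t+V\leq r^{-2}$ and the first Dirichlet eigenvalue of $Q'$ is $N\pi^2/(9r^2)$, we have
$$
\fb(y)\geq\Big(1-\frac9{N\pi^2}\Big)\|\nabla y\|_2^2\qquad\text{for }y\in Y.
$$
Thus $\fb$ is an equivalent scalar product on $Y$. For each $\phi\in E$ there is a unique $P\phi\in Y$ such that $\psi=\phi-P\phi$ satisfies
\begin{equation}\label{orth}
\fb(\psi,y)=0\qquad\text{for all }y\in Y.
\end{equation}
Then $\fb(\psi)=\fb(\phi)-\fb(P\phi)\leq0$. The linear map $\phi\mapsto\psi$ is injective, because $E\cap Y=\{0\}$. So its image $\tilde E$ has dimension $k$.

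Let $\chi=(1-\operatorname{dist}(\cdot,Q)/r)_+$. For $\psi\in\tilde E$ we have $\chi^2\psi\in Y$, and \eqref{orth} yields
\begin{equation}\label{cacc}
\int_Q|\nabla\psi|^2\leq\int|\nabla(\chi\psi)|^2=\int\big((t+V)\chi^2+|\nabla\chi|^2\big)\psi^2\leq\frac2{r^2}\int_{Q'}\psi^2.
\end{equation}
Divide $Q$ into $n^N$ cubes of side $r/n$. Let $E'$ consist of those $\psi\in\tilde E$ that have mean zero on each of them. Then $\dim E'\geq k-n^N$. For $\psi\in E'$, the Poincar\'e inequality on the small cubes and \eqref{cacc} give
$$
\int_Q\psi^2\leq\frac{r^2}{\pi^2n^2}\int_Q|\nabla\psi|^2\leq n^{-2}\int_{Q'}\psi^2.
$$
Consequently, on $E'$,
$$
\fa_{V'}(\psi)=\fa_V(\psi)+\int_QV\psi^2-n^{-2}M\int_{Q'}\psi^2\leq\fa_V(\psi)\leq t\|\psi\|_2^2,
$$
and the claim follows from \eqref{minmax}.
\end{proof}

Together, the last two lemmas give the main estimate.

\begin{prop}\label{prop:key}
There are an integer $S\geq1$ and a constant $C_1>0$, depending only on $N$ and $p$, such that the following holds for all $\Omega$, $\Theta$ and $\nu$. If $k>S$, $\lambda_k(0)\leq2$ and $V$ minimizes $F_k$, then
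\begin{equation}\label{key}
\min\{\|V\|_\infty,1\}^q\leq C_1\,(e_k-e_{k-S}).
\end{equation}
\end{prop}

\begin{proof}
Fix an integer $n$ with $3^N2^{\sigma-1}\sigma n^{-2}\leq c_1/2$, and put $S=n^N$. Take $M$, $r$ and $Q$ from Lemma \ref{lem:cube}, and define $V'$ by \eqref{Vprime}. For $0\leq w\leq M$, \eqref{hom} gives
$$
G(w+n^{-2}M)-G(w)\leq n^{-2}Mg(2M)\leq2^{\sigma-1}\sigma n^{-2}G(M).
$$
Since $|Q'|=3^Nr^N$, it follows from \eqref{gain} that
$$
\int_\Omega G(V')\leq\int_{\Omega\setminus Q}G(V)+\frac{c_1}2r^NG(M)\leq\int_\Omega G(V)-\frac{c_1}2r^NG(M).
$$
By Lemma \ref{lem:erase}, $\lambda_{k-S}(V')\leq\lambda_k(V)$. Hence
$$
e_{k-S}\leq F_{k-S}(V')\leq e_k-\frac{c_1}2r^NG(M).
$$
If $M\leq1$, then $r^NG(M)\geq3^{-N/2}M^q/q$. If $M\geq1$, then $r^NG(M)\geq(3M)^{-N/2}M^\sigma/\sigma\geq3^{-N/2}/\sigma$. This proves \eqref{key} with $C_1=2\cdot3^{N/2}\sigma/c_1$.
\end{proof}

It remains to bound the levels from above. We do this with a shallow potential supported in a ball, whose effect on the spectrum can be estimated without any information on the rest of the domain. Denote by $k_0$ the number of indices $k$ with $\lambda_k(0)\leq1$.

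\begin{lem}\label{lem:shift}
There is $c_2=c_2(N)>0$ such that, for every $\delta\in(0,1)$, there is $R_\delta=R(\delta,N)$ with the following property. If $\Omega$ contains a ball $B_R$ with $R\geq R_\delta$, then $k_0\geq1$ and
$$
\lambda_k(\delta\one_{B_R})\leq1\qquad\text{for all }k\leq k_0+c_2\delta R^N.
$$
\end{lem}

\begin{proof}
Assume that $B_R$ is centred at the origin. For a bounded open set $D$, let $\mathcal N(D,W)$ be the number of Dirichlet eigenvalues of $-\Delta-W$ in $D$ that are at most $1$. Let $\beta(t)$ be the number of Dirichlet eigenvalues of $-\Delta$ in $B_1$ that are at most $t$. By Weyl's law, $\beta(t)\sim w_Nt^{N/2}$ as $t\to\infty$, with $w_N>0$. In particular, $k_0\geq\beta(R^2)\geq1$ for large $R$.

Define $\tau\in(0,1)$ by $\tau^2(1+\delta)=1+\delta/2$, and let $D=\Omega\setminus\overline{B_{\tau R}}$. By dilating a fixed pair of functions, choose smooth $\chi_0,\chi_1$ such that $\chi_0^2+\chi_1^2=1$, $\chi_0$ has compact support in $B_R$, $\chi_1$ vanishes near $\overline{B_{\tau R}}$, and
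$$
W:=|\nabla\chi_0|^2+|\nabla\chi_1|^2\leq C_\delta R^{-2}\one_{B_R}.
$$
We take $R$ so large that $C_\delta R^{-2}\leq\delta$. The map $\phi\mapsto(\chi_0\phi,\chi_1\phi)$ sends $H_0^1(\Omega)$ into $H_0^1(B_R)\oplus H_0^1(D)$ and preserves the $L^2$ norm. A direct computation gives the IMS localization formula \cite{CFKS}
$$
\fa_0(\phi)=\fa_W(\chi_0\phi)+\fa_W(\chi_1\phi).
$$
Therefore, by the min-max principle,
$$
k_0\leq\mathcal N(B_R,W)+\mathcal N(D,W)\leq\beta(R^2+C_\delta)+\mathcal N(D,\delta\one_{B_R}).
$$
On the other hand, $B_{\tau R}$ and $D$ are disjoint open subsets of $\Omega$, so
$$
\mathcal N(\Omega,\delta\one_{B_R})\geq\mathcal N(B_{\tau R},\delta)+\mathcal N(D,\delta\one_{B_R})=\beta\big((1+\delta/2)R^2\big)+\mathcal N(D,\delta\one_{B_R}).
$$
On subtracting, the term that depends on $\Omega$ cancels:
$$
\mathcal N(\Omega,\delta\one_{B_R})-k_0\geq\beta\big((1+\delta/2)R^2\big)-\beta(R^2+C_\delta)=w_N\big((1+\delta/2)^{N/2}-1+o(1)\big)R^N
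$$
as $R\to\infty$. Since $(1+\delta/2)^{N/2}-1\geq3\delta/4$, the lemma holds with $c_2=w_N/2$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first fix the constants, all of which depend only on $N$ and $p$. Since $q>1$, there is $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
2C_1S|B_1|\,\delta^{q-1}<c_2.
\end{equation}
Choose an integer $J_0\geq2$ with $J_0S\geq c_2\delta R_\delta^N$, and put $K=J_0S\max\{1,(c_2\delta)^{-1}\}$.

By \eqref{scale} with $\Lambda=\lambda$, we may assume that $\lambda=1$ and that $\Omega$ contains a ball of radius $(KL)^{1/N}$. Let $J=J_0L$ and define $R$ by $c_2\delta R^N=JS$. Then $R_\delta\leq R\leq(KL)^{1/N}$, so $\Omega$ contains a ball $B_R$ to which Lemma \ref{lem:shift} applies. In \eqref{defF} we take
$$
\nu=1,\qquad\Theta=|\Omega|+1,
$$
and we consider the indices $k_i=k_0+iS$ for $0\leq i\leq J$.

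Lemma \ref{lem:shift} gives $\lambda_{k_J}(\delta\one_{B_R})\leq1$. Hence $1<\lambda_{k_i}(0)\leq1+\delta\leq2$ for $1\leq i\leq J$. Moreover, by \eqref{delta},
$$
e_{k_J}\leq F_{k_J}(\delta\one_{B_R})\leq|B_1|R^N\delta^q=\frac{|B_1|\delta^{q-1}JS}{c_2}<\frac J{2C_1}.
$$
For $1\leq i\leq J$ let $V_i$ be a minimizer of $F_{k_i}$, and put $M_i=\|V_i\|_\infty$. By Lemma \ref{lem:EL} we have $M_i>0$. Proposition \ref{prop:key} then shows that the numbers $e_{k_i}$ are strictly increasing, and that
$$
\sum_{i=1}^J\min\{M_i,1\}^q\leq C_1(e_{k_J}-e_{k_0})<\frac J2.
$$
Thus $M_i<1$ for at least $J/2\geq L$ values of $i$.

Fix such an $i$, write $k=k_i$ and $V=V_i$, and let $U\in H_0^1(\Omega;\R^d)$ be given by Lemma \ref{lem:EL}. Then $|U|^{p-1}=V<1$, and so $0<\int_\Omega|U|^2<\Theta$. By \eqref{alt} we must have $\lambda_k(V)=1$. Therefore $U$ is a nontrivial solution of $-\Delta U=U+|U|^{p-1}U$, and
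$$
e_k=\frac1q\int_\Omega|U|^{p+1}.
$$
In particular, different values of $i$ give different $L^{p+1}$ norms.

Finally we count the components. A nonzero linear combination $\phi$ of the first $k_0$ eigenfunctions of $-\Delta$ is real analytic in the connected set $\Omega$. Hence it is nonzero almost everywhere, and $\int_\Omega V\phi^2>0$. By \eqref{minmax}, $\lambda_{k_0}(V)<1=\lambda_k(V)$. It follows that
$$
d\leq k-k_0\leq JS\leq KL\leq m.
$$
Adding $m-d$ zero components to $U$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:mass}}

We use the functional \eqref{defF} again. This time the parameters are chosen so that the first case of \eqref{alt} occurs, which prescribes the mass.

\begin{proof}[Proof of Theorem \ref{thm:mass}]
In this proof $C$ denotes constants that depend on $N$, $p$ and the original domain $\Omega$. Put $m_0=8S$, let $m\geq m_0$, and let $\Lambda$ be the $m$-th Dirichlet eigenvalue of $\Omega$. Comparison with a cube contained in $\Omega$ and a cube containing $\Omega$ shows that the $k$-th eigenvalue lies between $C^{-1}k^{2/N}$ and $Ck^{2/N}$. In particular,
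\begin{equation}\label{Lam}
C^{-1}m^{2/N}\leq\Lambda\leq Cm^{2/N}.
\end{equation}
From now on we work in $\sqrt\Lambda\,\Omega$. By the same bounds there is $\kappa\in(0,1/2]$, independent of $m$, such that the eigenvalues of this domain satisfy
\begin{equation}\label{kap}
2\kappa\leq\lambda_k(0)\leq1\qquad\text{for }m/2\leq k\leq m.
\end{equation}
We take
$$
\nu=0,\qquad\Theta=\mu\,\Lambda^{\frac N2-\frac2{p-1}},
$$
so that, under \eqref{scale}, mass $\Theta$ in $\sqrt\Lambda\,\Omega$ corresponds to mass $\mu$ in $\Omega$.

Let $J=\lfloor m/(2S)\rfloor\geq m/(4S)$, and let $l_i=m-(J-i)S$ for $0\leq i\leq J$. All these indices lie in $[m/2,m]$. For $1\leq i\leq J$ let $V_i$ minimize $F_{l_i}$, and put $M_i=\|V_i\|_\infty$. As before, Lemma \ref{lem:EL} and Proposition \ref{prop:key} show that $M_i>0$, that the numbers $e_{l_i}$ are strictly increasing, and that
$$
\sum_{i=1}^J\min\{M_i,1\}^q\leq C_1e_m\leq C_1F_m(0)=C_1\Theta.
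$$
Using \eqref{Lam}, we deduce that at least $J/2\geq m/m_0$ values of $i$ satisfy
\begin{equation}\label{good}
\min\{M_i,1\}^q\leq\frac{2C_1\Theta}J\leq C\mu\,\Lambda^{-\frac2{p-1}}\leq C\mu\,m^{-\frac4{N(p-1)}}.
\end{equation}
If the constant $c$ in the statement is small enough, the right-hand side is at most $\kappa^q$. Then $M_i\leq\kappa<1$ for these values of $i$.

Fix one of them, write $k=l_i$ and $V=V_i$, and let $\tilde U$ be the map given by Lemma \ref{lem:EL}. It has at most $k\leq m$ components, and $V=|\tilde U|^{p-1}$. By \eqref{kap}, the number $t=\lambda_k(V)$ lies in $[\kappa,1]$. Since $t>\nu$, \eqref{EL} and \eqref{alt} give
$$
-\Delta\tilde U=t\,\tilde U+|\tilde U|^{p-1}\tilde U,\qquad\int|\tilde U|^2=\Theta.
$$
Testing the equation with $\tilde U$, we obtain
$$
2\mathcal E(\tilde U)=t\,\Theta+\frac1q\int|\tilde U|^{p+1}=e_k.
$$
Hence the energies of these solutions are pairwise distinct.

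The scaling \eqref{scale} multiplies all energies by the same factor. It turns $\tilde U$ into a solution $U$ of \eqref{BN}, \eqref{mass} with $\lambda=t\Lambda\in[\kappa\Lambda,\Lambda]$. After decreasing $c$ if necessary, the bounds on $\lambda$ follow from \eqref{Lam}. Since $q-\frac2{p-1}=1$, \eqref{good} gives
$$
\|U\|_\infty^{p+1}=\Lambda^qM_i^q\leq C\mu\Lambda\leq C\mu\lambda.
$$
The last assertion of the theorem follows by fixing $\mu$ and letting $m\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} B. Ammann and E. Humbert, \emph{The second Yamabe invariant}, J. Funct. Anal. \textbf{235} (2006), 377--412.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BH} M. Bebendorf and W. Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math. \textbf{95} (2003), 1--28.

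\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{BuN} C. Budd and J. Norbury, \emph{Semilinear elliptic equations and supercritical growth}, J. Differential Equations \textbf{68} (1987), 169--197.

\bibitem{CC} O. Cabrera and M. Clapp, \emph{Multiple solutions to weakly coupled supercritical elliptic systems}, arXiv:1808.10527.

\bibitem{CFP} A. Capozzi, D. Fortunato and G. Palmieri, \emph{An existence result for nonlinear elliptic problems involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 463--470.

\bibitem{CFS} G. Cerami, D. Fortunato and M. Struwe, \emph{Bifurcation and multiplicity results for nonlinear elliptic problems involving critical Sobolev exponents}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 341--350.

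\bibitem{CPS} M. Clapp, A. Pistoia and A. Szulkin, \emph{Ground states of critical and supercritical problems of Brezis--Nirenberg type}, arXiv:1501.01519.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. (2) \textbf{146} (1997), 725--747.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry}, Springer, Berlin, 1987.

\bibitem{DS} G. Devillanova and S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations \textbf{7} (2002), 1257--1280.

\bibitem{EM} A. El Soufi and N. Moukadem, \emph{Critical potentials of the eigenvalues and eigenvalue gaps of Schr\"odinger operators}, J. Math. Anal. Appl. \textbf{314} (2006), 195--209.

\bibitem{FGL} R. L. Frank, D. Gontier and M. Lewin, \emph{The nonlinear Schr\"odinger equation for orthonormal functions II: Application to Lieb--Thirring inequalities}, Comm. Math. Phys. \textbf{384} (2021), 1783--1828.

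\bibitem{GaW} D. Galant and T. Weth, \emph{Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems}, arXiv:2601.10941.

\bibitem{GJP} Y. Ge, R. Jing and F. Pacard, \emph{Bubble towers for supercritical semilinear elliptic equations}, J. Funct. Anal. \textbf{221} (2005), 251--302.

\bibitem{GW} Z. Guo and J. Wei, \emph{Global solution branch and Morse index estimates of a semilinear elliptic equation with super-critical exponent}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4777--4799.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes in Mathematics, vol. 1, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. \textbf{236} (2024), 713--778.

\bibitem{Ke} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. \textbf{2} (1961), 262--266.

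\bibitem{Ma} S. V. Manakov, \emph{On the theory of two-dimensional stationary self-focusing of electromagnetic waves}, Soviet Phys. JETP \textbf{38} (1974), 248--253.

\bibitem{MP} F. Merle and L. A. Peletier, \emph{Positive solutions of elliptic equations involving supercritical growth}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{118} (1991), 49--62.

\bibitem{Na} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem{NTV} B. Noris, H. Tavares and G. Verzini, \emph{Normalized solutions for nonlinear Schr\"odinger systems on bounded domains}, Nonlinearity \textbf{32} (2019), 1044--1072.

\bibitem{PV} D. Pierotti and G. Verzini, \emph{Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 133.

\bibitem{Po} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. \textbf{6} (1965), 1408--1411.

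\bibitem{Ra} P. H. Rabinowitz, \emph{Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conference Series in Mathematics, vol. 65, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{So} N. Soave, \emph{Normalized solutions to the NLS equation in the ball for any prescribed mass}, arXiv:2609.15141.

\bibitem{SWY} L. Sun, J. Wei and W. Yang, \emph{On Brezis' first open problem: a complete solution}, arXiv:2503.06904.

\bibitem{WY} J. Wang and Z. Yin, \emph{Normalized solutions to critical and supercritical Schr\"odinger equations in a ball}, arXiv:2610.04935.

\bibitem{X} \emph{Infinitely many sign-changing solutions with arbitrary prescribed mass for the nonlinear Schr\"odinger equation on bounded domains}, preprint, arXiv:2612.31297.

\end{thebibliography}

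\end{document}
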